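\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Byp}{\mathrm{Bypass}}
\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\Oth}{\mathcal{O}_{\mathrm{thh}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{THH and timetables for Eulerian tours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Berman's theorem that the presheaf encoding topological Hochschild homology (THH) of enriched $\infty$-categories is the circle bundle of degree one over the presheaf of Eulerian tours.

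The value of this presheaf on a graph is the space of periodic timetables for touring the graph, and its colimit is contractible. The theorem follows from these two facts, with no use of the cyclic category.
\end{abstract}

\section{Introduction}
\subsection{Background}
\noindent Let $\mathcal{C}$ be an $\infty$-category enriched in a presentable symmetric monoidal $\infty$-category $\mathcal{V}$, with a nonempty set $S$ of objects. One obtains $\THH(\mathcal{C})$ by realizing the cyclic bar construction
$$[n]\mapsto\coprod_{X_0,\ldots,X_n\in S}\mathcal{C}(X_0,X_1)\otimes\cdots\otimes\mathcal{C}(X_n,X_0).$$
Berman \cite{Berman} showed how to study this construction for all $\mathcal{C}$ at once. He encodes $\mathcal{C}$ as a symmetric monoidal functor $\Byp_S\to\mathcal{V}$ out of a category of directed graphs on $S$. The bar construction then becomes a single presheaf $\Oth$ on $\Byp_S$, and $\THH(\mathcal{C})=\mathcal{C}_\ast\Oth$. Hess and Rasekh \cite{HR} have since used this framework in their work on shadows.

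\subsection{Calculations}
\noindent Let $\Oth^+$ be the restriction of $\Oth$ to nonempty graphs, and let $\Eul$ be the presheaf of Eulerian tours. An \emph{$S^1$-bundle over $\Eul$} is a presheaf $\mathcal{O}$ with an $S^1$-action and an equivalence $\mathcal{O}_{hS^1}\simeq\Eul$. We reprove the main theorem of \cite{Berman} (Theorem 8.6 there):

\begin{theorem*}[\ref{Main}]
For every nonempty set $S$:
\begin{enumerate}
\item the circle acts canonically on $\Oth^+$;
\item the homotopy orbits of this action are $\Eul$;
\item the moduli space of $S^1$-bundles over $\Eul$ is $\mathbb{Z}\times BS^1$, so these bundles are classified by an integer, their degree;
\item $\Oth^+$ is the bundle of degree $1$.
\end{enumerate}
\end{theorem*}

\noindent The proof consists of two observations.
\begin{itemize}
\item A point of $\Oth^+(\Gamma)$ is a \emph{timetable}: a schedule for running an Eulerian tour of $\Gamma$ once per unit of time, forever. The circle acts by shifting the clock, and the timetables for a given tour form a circle times a simplex. This gives (1) and (2).
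\item The colimit of $\Oth^+$ is contractible, because each representable presheaf has a point as its colimit. A circle bundle with contractible total space is universal. This gives (3) and (4).
\end{itemize}
Berman's other main result, the formula $\Oth\simeq k_\ast r^\ast(S^1)$, comes out as a consequence (Theorem \ref{Universal}).

\subsection{Earlier work}
\noindent The only earlier proof we know is Berman's. It starts from the cyclic category $\Lambda$, its self-duality, and the Dwyer--Hopkins--Kan calculation \cite{DHK} of the representable cyclic sets. From these it derives Connes' equivalence $|\Lambda|\simeq BS^1$ \cite{Connes} and settles the case of one object by excluding every degree other than $\pm1$. It then passes to general $S$, and classifies bundles by showing that graphs with a tour form both a left fibration over $\Lambda^\op$ and a right fibration over nonempty graphs. Our proof needs none of these steps or results. Its inputs are the general facts in Section \ref{Notation}.

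Several of the ideas are borrowed. Berman reads simplices as itineraries (\cite{Berman} 6.2), and he uses contractibility statements related to our Lemma \ref{Contractible} (\cite{Berman} 5.3 and 7.4). Timetables adapt the description of cyclic realization by points on a circle, due to Besser \cite{Besser} and Drinfeld \cite{Drinfeld}; Drinfeld also credits Grayson with a similar approach. Splitting a cyclic bar construction according to cyclic words is familiar from K-theory calculations such as \cite{Hesselholt}. Kontsevich \cite{Kontsevich} recognizes a combinatorial model of $BS^1$ by the contractibility of a circle bundle over it. A linear, one-object forerunner of the theorem is the work of Pirashvili and Richter \cite{PR}. Our contribution is to apply these ideas directly to $\Oth^+$, for all $S$ at once, so that one colimit yields the classifying space, the moduli space and the degree.

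\subsection{Organization}
\noindent Section 2 recalls $\Oth$ and computes its colimit. Section 3 constructs the timetable model, and Section 4 proves the theorem. Section 5 deduces the consequences for THH.

\subsection{Notation}\label{Notation}
\noindent $\Top$ is the $\infty$-category of spaces, $S^1=\mathbb{R}/\mathbb{Z}$, and $\mathcal{P}(\mathcal{D})=\mathrm{Fun}(\mathcal{D}^\op,\Top)$. Objects of $\mathcal{D}$ are identified with the presheaves they represent. As in \cite{Berman}, $F_\ast$ is the colimit-preserving extension of a functor $F$ to presheaves (\cite{HTT} 5.1.5.6), and $F^\ast$ is its right adjoint. We use two general facts.

\medskip
\noindent\textbf{Colimits.} For $c:\mathcal{D}\to\pt$, the functor $c^\ast$ forms constant presheaves and $c_\ast$ takes the colimit over $\mathcal{D}^\op$. Thus $c_\ast$ preserves colimits and sends representables to $\pt$. The colimit of a presheaf of sets is the classifying space of its category of elements (\cite{HTT} 3.3.4.6).

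\medskip
\noindent\textbf{Bundles.} The Borel construction $X\mapsto(X_{hS^1}\to BS^1)$ is an equivalence from $S^1$-spaces to $\Top_{/BS^1}$, whose inverse takes the fiber (\cite{HTT} 2.2.1.2). Applied objectwise, it identifies presheaves with $S^1$-action with presheaves over $c^\ast BS^1$. So for $E\in\mathcal{P}(\mathcal{D})$, the moduli space of $S^1$-bundles over $E$ is
\begin{equation}\label{Classify}
\Map(E,c^\ast BS^1)\simeq\Map(c_\ast E,BS^1).
\end{equation}
The \emph{classifying map} of a bundle $\mathcal{O}$ is $c_\ast E\simeq(c_\ast\mathcal{O})_{hS^1}\to BS^1$, and its fiber is $c_\ast\mathcal{O}$.

\section{The presheaf $\Oth$}
\noindent Fix a nonempty set $S$. The definitions in this section are Berman's.

\begin{definition}
A \emph{graph} is a finite set of edges, each with a source and a target in $S$. A morphism $f:\Gamma\to\Gamma'$ assigns to each edge $e$ of $\Gamma'$ a path $f^{-1}(e)$ in $\Gamma$ with the same source and target as $e$, so that these paths together use each edge of $\Gamma$ exactly once. The path may be empty if $e$ is a loop. Morphisms compose by substitution of paths. This category is $\Byp_S$, and $\Byp_S^+$ is the full subcategory of graphs with at least one edge.
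\end{definition}

\noindent A \emph{circuit} of a nonempty graph is a closed path using each edge exactly once. An \emph{Eulerian tour} is a circuit up to cyclic rotation. Substituting $f^{-1}(e)$ for each edge $e$ pulls tours back along $f$, so tours form a presheaf of sets $\Eul$ on $\Byp_S^+$. Its category of elements is $\Byp_S^\Eul$, whose objects are the pairs $(\Gamma,\tau)$ with $\tau\in\Eul(\Gamma)$.

Write $(X_0,\ldots,X_n,X_0)$ for the graph with $n+1$ edges $X_0\to\cdots\to X_n\to X_0$.

\begin{definition}
$\Oth\in\mathcal{P}(\Byp_S)$ is the geometric realization of the simplicial presheaf
$$\mathcal{O}_n=\coprod_{X_0,\ldots,X_n\in S}(X_0,\ldots,X_n,X_0).$$
The face $d_i$ omits $X_i$, merging the two edges on either side of it. The degeneracy $s_i$ repeats $X_i$, inserting a loop. The restriction of $\Oth$ to $\Byp_S^+$ is $\Oth^+$.
\end{definition}

\begin{lemma}\label{Contractible}
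The colimit $c_\ast\Oth^+$ is contractible.
\end{lemma}

\begin{proof}
Each graph $(X_0,\ldots,X_n,X_0)$ is nonempty, so the presheaf it defines on $\Byp_S^+$ is representable, and $c_\ast$ sends it to a point. Since $c_\ast$ preserves colimits, $c_\ast\Oth^+$ is the realization of $[n]\mapsto S^{\times(n+1)}$, with faces omitting entries and degeneracies repeating them. This is the nerve of the category with object set $S$ and one arrow from any object to any other. That category is equivalent to a point.
\end{proof}

\section{Timetables}
\begin{definition}
Let $\Gamma$ be a graph with $m\geq1$ edges. A \emph{timetable} on $\Gamma$ is a sequence $(e_i,t_i)_{i\in\mathbb{Z}}$ of edges $e_i$ and real \emph{times} $t_i$, taken up to a shift of the index $i$, such that $e_1\cdots e_m$ is a circuit and
$$e_{i+m}=e_i,\qquad t_i\leq t_{i+1},\qquad t_{i+m}=t_i+1.$$
Write $T(\Gamma)$ for the set of timetables.
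\end{definition}

\noindent Each timetable follows a tour $\tau$. Choose an edge of $\Gamma$ and shift the index so that this edge is $e_0$. The times are then determined up to adding one integer to all of them. Hence recording $\tau$, the class of $t_0$ modulo $1$, and the gaps $t_i-t_{i-1}$ for $1\leq i\leq m$ gives a bijection
\begin{equation}\label{Product}
T(\Gamma)\cong\Eul(\Gamma)\times S^1\times\Delta^{m-1}.
\end{equation}
We use it to topologize $T(\Gamma)$. Another choice of edge changes the coordinates by a homeomorphism.

Adding a real constant to all times defines an action of $\mathbb{R}/\mathbb{Z}$, since adding $1$ is a shift of the index. In (\ref{Product}), this action is translation on the middle factor.

A morphism $f:\Gamma\to\Gamma'$ of nonempty graphs induces $T(\Gamma')\to T(\Gamma)$: replace each entry $(e_i,t_i)$ by the edges of $f^{-1}(e_i)$, in order, all at time $t_i$. This map is continuous and equivariant, respects composition, and covers the pullback of tours. So $T$ is a presheaf of $S^1$-spaces on $\Byp_S^+$, with an invariant map $T\to\Eul$.

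\begin{lemma}\label{Model}
There is a homeomorphism $|\mathcal{O}_\bullet(\Gamma)|\cong T(\Gamma)$, natural in $\Gamma\in\Byp_S^+$. Hence $\Oth^+\simeq T$.
\end{lemma}

\begin{proof}
A morphism $\Gamma\to(X_0,\ldots,X_n,X_0)$ consists of a path $p_0$ from $X_n$ to $X_0$ and paths $p_j$ from $X_{j-1}$ to $X_j$ for $1\leq j\leq n$, together using each edge once. Since $\Gamma$ is nonempty, the edges determine the $X_j$. So an $n$-simplex of $\mathcal{O}_\bullet(\Gamma)$ is a tuple $(p_0,\ldots,p_n)$ of possibly empty words whose concatenation is a circuit. For $i<n$, the face $d_i$ concatenates $p_i$ and $p_{i+1}$, while
$$d_n(p_0,\ldots,p_n)=(p_np_0,p_1,\ldots,p_{n-1}).$$
The degeneracy $s_i$ inserts an empty word after $p_i$.

Given such a simplex and $(u_0,\ldots,u_n)\in\Delta^n$, run the edges of $p_j$, in order, at time
$$\theta_j=u_0+\cdots+u_{j-1}\qquad(\theta_0=0),$$
and repeat with period $1$. This is a timetable, depending continuously on $u$. If $u_i=0$ with $i<n$, then $p_i$ and $p_{i+1}$ run at the same time. If $u_n=0$, then $p_n$ runs at time $1$, so its previous run is at time $0$, just before $p_0$. The time assigned to an empty word has no effect. Thus the face and degeneracy identifications are respected, and we get a continuous map $|\mathcal{O}_\bullet(\Gamma)|\to T(\Gamma)$. It is natural, since on both sides $f$ acts by substituting $f^{-1}(e)$ for $e$.

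Each point of the realization is uniquely an interior point of a nondegenerate simplex. This means that $p_1,\ldots,p_n$ are nonempty and $0<\theta_1<\cdots<\theta_n<1$. Each timetable comes from exactly one such point: $\theta_1,\ldots,\theta_n$ must be the times in $(0,1)$ that occur in it, and $p_j$ must be the word run at time $\theta_j$, for $0\leq j\leq n$. So the map is bijective. Its source is compact, as there are finitely many nondegenerate simplices, and its target is Hausdorff. It is therefore a homeomorphism.
\end{proof}

\begin{remark}\label{Usual}
Shifting the clock is the usual circle action on the realization of a cyclic set $Y$. Drinfeld (\cite{Drinfeld}, Section 3) writes $|Y|$ as the direct limit of the sets $Y(\pi_0(S^1\setminus F))$ over nonempty finite $F\subset S^1$, with the circle rotating $F$. For $Y=\mathcal{O}_\bullet(\Gamma)$, an element of this set puts a vertex on each arc and a path at each point of $F$. This is a timetable whose times lie in $F$ modulo $1$. The proofs below do not depend on this comparison.
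\end{remark}

\section{THH as a circle bundle}
\begin{proposition}\label{Orbits}
The circle acts canonically on $\Oth^+$, with homotopy orbits $\Eul$.
\end{proposition}

\begin{proof}
By Lemma \ref{Model} we may replace $\Oth^+$ with $T$, whose action involves no choices. The invariant map $T\to\Eul$ induces $T_{hS^1}\to\Eul$. By (\ref{Product}), its fibers are $(S^1\times\Delta^{m-1})_{hS^1}\simeq\pt$.
\end{proof}

\noindent Let $\chi_S:|\Byp_S^\Eul|\simeq c_\ast\Eul\to BS^1$ be the classifying map of this bundle.

\begin{proposition}\label{Moduli}
The map $\chi_S$ is an equivalence, and the moduli space of $S^1$-bundles over $\Eul$ is $\mathbb{Z}\times BS^1$.
\end{proposition}

\begin{proof}
The fiber of $\chi_S$ is $c_\ast\Oth^+$, which is contractible by Lemma \ref{Contractible}. So $\chi_S$ is an equivalence, and by (\ref{Classify}) the moduli space is $\Map(BS^1,BS^1)$. Since $BS^1=K(\mathbb{Z},2)$ is a topological abelian group, this is the product of $BS^1$ with the space of based maps. The latter has homotopy groups $\pi_i=\tilde H^{2-i}(BS^1;\mathbb{Z})$, so it is equivalent to $\mathbb{Z}$.
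\end{proof}

\begin{remark}
The moduli space is the same if we only ask that an equivalence $\mathcal{O}_{hS^1}\simeq\Eul$ exist, because $\Eul$ has no endomorphism but the identity. Indeed, a circuit of $\Gamma$ is a morphism from $\Gamma$ to a single loop $(X,X)$. So every tour is pulled back from the unique tour of a loop, and is fixed by every endomorphism.
\end{remark}

\noindent It remains to match Berman's normalization of the degree. He uses the functor
$$r:\Byp_S^\Eul\xrightarrow{F}\Byp_\pt^\Eul\to|\Byp_\pt^\Eul|\simeq BS^1,$$
where $F$ forgets the vertices. A bundle has \emph{degree} $n$ if its classifying map is $r$ followed by the degree $n$ self-map of $BS^1$. The last equivalence in the display is unique up to homotopy and sign, and we take it to be $\chi_\pt$. The sign only records the direction in which the circle turns: for the other sign, let the circle act by subtracting from the times.

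\begin{proposition}\label{Degree}
We have $r\simeq\chi_S$. In particular, $\Oth^+$ has degree $1$.
\end{proposition}

\begin{proof}
As a functor of $(\Gamma,\tau)$, the map $\chi_S$ classifies the $S^1$-space $T(\Gamma,\tau)$ of timetables that follow $\tau$. Once $\tau$ is given, neither this space nor its restriction maps refer to the vertices. So $\chi_S\simeq\chi_\pt\circ F=r$.
\end{proof}

\noindent Propositions \ref{Orbits}, \ref{Moduli} and \ref{Degree} together prove:

\begin{theorem}\label{Main}
For every nonempty set $S$:
\begin{enumerate}
\item the circle acts canonically on $\Oth^+$;
\item the homotopy orbits of this action are $\Eul$;
\item the moduli space of $S^1$-bundles over $\Eul$ is $\mathbb{Z}\times BS^1$, so these bundles are classified by an integer, their degree;
\item $\Oth^+$ is the bundle of degree $1$.
\end{enumerate}
\end{theorem}

\section{THH of enriched categories}
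\noindent We finish by recovering Berman's universal construction of THH (\cite{Berman} 6.1), which includes the empty graph. Factor the forgetful functor $k$ as
$$\Byp_S^\Eul\xrightarrow{k^+}\Byp_S^+\xrightarrow{j}\Byp_S,$$
and let $S^1\in\mathcal{P}(BS^1)$ denote the circle acting on itself.

\begin{theorem}\label{Universal}
$\Oth\simeq k_\ast r^\ast(S^1)$. Hence $\THH(\mathcal{C})\simeq\mathcal{C}_\ast k_\ast r^\ast(S^1)$ for every enriched category $\mathcal{C}:\Byp_S\to\mathcal{V}$.
\end{theorem}

\begin{proof}
By Proposition \ref{Degree}, $r^\ast(S^1)$ is the presheaf $(\Gamma,\tau)\mapsto T(\Gamma,\tau)$. The inclusions $T(\Gamma,\tau)\subseteq T(\Gamma)$ give, by adjunction, a map $k^+_\ast r^\ast(S^1)\to T$. The value of this left Kan extension at $\Gamma$ is a colimit over the opposite of the comma category $\Gamma\downarrow k^+$. That category has one component for each tour $\tau$ of $\Gamma$, with initial object $((\Gamma,\tau),\mathrm{id})$. So the value is $\coprod_\tau T(\Gamma,\tau)=T(\Gamma)$, and $k^+_\ast r^\ast(S^1)\simeq\Oth^+$.

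Finally, $j_\ast\Oth^+\simeq\Oth$, because the two sides are the same colimit of the representables $(X_0,\ldots,X_n,X_0)$.
\end{proof}

\noindent Write $\Eul(n)$ for the bundle of degree $n$. For presheaves on $\Byp_S^+$, we abbreviate $\mathcal{C}_\ast j_\ast$ to $\mathcal{C}_\ast$.

\begin{corollary}
For $n\geq1$, we have $\mathcal{C}_\ast\Eul(\pm n)\simeq\THH(\mathcal{C})_{hC_n}$. Also,
$$\mathcal{C}_\ast\Eul\simeq\THH(\mathcal{C})_{hS^1},\qquad\mathcal{C}_\ast\Eul(0)\simeq S^1\otimes\THH(\mathcal{C})_{hS^1}.$$
\end{corollary}

\begin{proof}
The bundle $\Eul(\pm n)$ is induced from $\Eul(1)=\Oth^+$ along multiplication by $\pm n$ on $S^1$. This homomorphism is surjective with kernel $C_n$, so the underlying presheaf is $(\Oth^+)_{hC_n}$. The bundle $\Eul(0)$ is $S^1\times\Eul$, and $\Eul\simeq(\Oth^+)_{hS^1}$. Now apply $\mathcal{C}_\ast$, which preserves colimits.
\end{proof}

\end{document}
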